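# A third-moment proof of the Comte–Marie oracle inequality for transition densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comte and Marie proved an oracle inequality for a penalized least squares estimator of the transition density of a diffusion observed through independent paths. We give a short proof of a stronger statement. We bound the noise by a time average of fixed-design quadratic forms, and control these forms by computing their first three moments. Talagrand's inequality is not needed, and the stochastic error is bounded without comparing the empirical norm with its expectation.

## 1. Setting and results

### The estimator

We observe independent copies $X^1,\dots,X^N$ on $[0,2T]$ of
$$dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s,\qquad X_0=x_0 .$$
Here $b,\sigma\in C^1(\mathbb R)$ have bounded derivatives, $|\sigma|$ is bounded and bounded away from $0$, and $NT>1$. Fix $t\in(0,T]$ and let $p_t(x,y)$ be the transition density.

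Let $(\varphi_j)$ and $(\psi_r)$ be orthonormal families of continuous functions in $L^2(I)$ and $L^2(J)$, extended by zero outside the intervals $I$ and $J$. The indices run up to $N_T=\lfloor NT\rfloor+1$. The target is $p=p_t\mathbf 1_{I\times J}$. For $m=(k,l)$ put
$$S_m=\operatorname{span}\{\varphi_j\otimes\psi_r: j\le k,\ r\le l\},\qquad L(l)=1\vee\sup_y\sum_{r\le l}\psi_r(y)^2,\qquad D_m=kL(l).$$
Define $L_\varphi(k)$ from $(\varphi_j)$ in the same way as $L(l)$. We only consider models with $D_m<\infty$.

The empirical seminorm and the contrast are
$$\|\tau\|_N^2=\frac1{NT}\sum_{i=1}^N\int_0^T\!\!\int\tau(X_s^i,y)^2\,dy\,ds,\qquad
\gamma(\tau)=\|\tau\|_N^2-\frac2{NT}\sum_{i=1}^N\int_0^T\tau(X_s^i,X_{s+t}^i)\,ds .$$
For deterministic $\tau$ we have $\mathbb E\|\tau\|_N^2=\|\tau\|_f^2:=\iint\tau(x,y)^2f(x)\,dx\,dy$, where $f=\frac1T\int_0^Tp_s(x_0,\cdot)\,ds$.

The estimator $\hat p_m$ minimizes $\gamma$ over $S_m$, so $\gamma(\hat p_m)=-\|\hat p_m\|_N^2$. As Section 2 shows, a minimizer always exists and is unique up to a function of seminorm zero.

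### The selection rule

Define the Gram matrices
$$\hat\Psi_k=\Big(\frac1{NT}\sum_{i=1}^N\int_0^T\varphi_j(X^i_s)\varphi_{j'}(X^i_s)\,ds\Big)_{j,j'\le k},\qquad \Psi_k=\mathbb E\hat\Psi_k .$$
Matrix norms are operator norms, and the inverse of a singular matrix has norm $\infty$. Given $c_\varphi\ge1$ and $\delta>0$, set
$$
\begin{aligned}
\mathcal U&=\{(k,l):\ k,l\le N\wedge N_T,\ \ kL(l)\le N\},\\
\hat{\mathcal M}&=\{(k,l)\in\mathcal U:\ c_\varphi^2k\,(\|\hat\Psi_k^{-1}\|^2\vee1)\le \delta N/\log(NT)\},\\
\mathcal M&=\{(k,l)\in\mathcal U:\ c_\varphi^2k\,(\|\Psi_k^{-1}\|^2\vee1)\le \delta N/(4\log(NT))\}.
\end{aligned}
$$
With $\operatorname{pen}(m)=(1+\log N)D_m/N$, let
$$\hat m\in\arg\min_{m\in\hat{\mathcal M}}\{\gamma(\hat p_m)+2\kappa\operatorname{pen}(m)\}.$$
Ties are broken in a fixed order. The estimator is $0$ if the collection is empty, and $\min\emptyset=\infty$. Finally, put
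$$R(t)=\frac1T\,\mathbb E\Big[\Big(\int_0^T\!\!\int p_t(X_s,y)^2\,dy\,ds\Big)^2\Big]^{1/2},\qquad \rho=\rho_t=\sup_x\int p_t(x,y)^2\,dy .$$

### Results

**Theorem 1.** Assume $L_\varphi(k)\le c_\varphi^2k$ for all $k$. Let $\kappa>0$ and $0<\delta\le1/6$. There is a constant $C$, independent of $N$ and $t$, such that for every $t\in(0,T]$,
$$\mathbb E\|\hat p_{\hat m}-p\|_N^2\le\min_{m\in\mathcal M}\big\{3\,\mathbb E\|\hat p_m-p\|_N^2+5\kappa\operatorname{pen}(m)\big\}+\frac{C(1+R(t))}N .$$
Moreover, with $p$, $\hat p_m$ and $\hat m$ depending on $t$,
$$\frac1T\int_0^T\mathbb E\|\hat p_{\hat m}-p\|_N^2\,dt\le\min_{m\in\mathcal M}\Big\{\frac3T\int_0^T\mathbb E\|\hat p_m-p\|_N^2\,dt+5\kappa\operatorname{pen}(m)\Big\}+\frac CN .$$

**Theorem 2.** For every model $m$, with no condition on the Gram matrices,
$$\mathbb E\|\hat p_m-p\|_N^2\le\min_{\tau\in S_m}\|\tau-p\|_f^2+\frac{D_m}N .$$

### Previous work and what is new

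The main theorem of Comte and Marie [6, Theorem 5.2] is Theorem 1 with both $3$ and $5$ replaced by $6$. It is stated for one particular $\delta\le(1-\log2)/96$, their $\mathfrak dT$, and for $\kappa$ above a threshold. Theorem 1 therefore contains it, with the same estimator, collections and form of remainder.

Their fixed-model bound [6, Theorem 4.2] assumes a stability condition on $\Psi_k$ and has $2D_m/N+C/N$ in place of $D_m/N$. Their remaining theorem, on the weighted norm, is recovered in Section 6.

I know of no proof of the oracle inequality other than that of [6]. The later work of Marie and Sacko [8] concerns a different, kernel-based estimator. The proof in [6] uses:

- a comparison of all estimators with the estimator in a largest model;
- the equivalence of $\|\cdot\|_N$ and $\|\cdot\|_f$, simultaneously over a collection of models;
- a two-sided comparison of $\hat{\mathcal M}$ with deterministic collections;
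- the Klein–Rio form of Talagrand's inequality.

The second and third ingredients are matrix deviation results imported from [4].

The new step here is to project the noise separately at each time $s$, before integrating over $s$. After this, the stochastic error is controlled by expanding a square and a cube. Gram matrices enter only because they occur in the definition of $\hat{\mathcal M}$. We need a one-sided bound for a single model, and we prove it in Section 5.

Several ingredients are classical. The comparison of penalized contrasts in Section 4 is the usual Birgé–Massart argument. Baraud [2] based fixed-design model selection on moment bounds. The variance term $kL(l)/N$ appears for independent pairs in Comte and Lacour [5]. Lemma 5 uses the method of Ahlswede and Winter [1], and bounds of that kind were applied to least squares in [3].

### Two quoted facts

Both are first needed in Section 5.

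**Golden–Thompson inequality** [7, 10]. For real symmetric matrices $A,B$, we have $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$.

**Gaussian bounds** [9, Theorem 1.2], also used in [6]. There are constants $c_1,\dots,c_4>0$ and points $\theta_t(x)$ such that, for all $x,y\in\mathbb R$ and $t\in(0,T]$,
$$c_1t^{-1/2}e^{-c_2(y-\theta_t(x))^2/t}\le p_t(x,y)\le c_3t^{-1/2}e^{-c_4(y-\theta_t(x))^2/t}.$$
Squaring and integrating in $y$ shows that $\int p_t(x,y)^2dy$ lies between two positive multiples of $t^{-1/2}$, uniformly in $x$. Hence
$$\rho_t\le Ct^{-1/2}\qquad\text{and}\qquad\rho_t\le CR(t).\tag{1}$$

## 2. Projecting at each time

For $s\in[0,T]$, let $e_r(s)\in\mathbb R^N$ have coordinates
$$e_{r,i}(s)=\psi_r(X^i_{s+t})-\int\psi_r(y)\,p_t(X_s^i,y)\,dy .$$
Let $P_k(s)$ be the orthogonal projection of $\mathbb R^N$ onto the span of the vectors $(\varphi_j(X_s^i))_{i\le N}$, $j\le k$. For $m=(k,l)$ define
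$$Z_m(s)=\sum_{r\le l}|P_k(s)e_r(s)|^2,\qquad Q_m=\frac1{NT}\int_0^TZ_m(s)\,ds .$$
Both are nondecreasing in $k$ and in $l$.

Write $\tau(x,y)=\sum_rg_r(x)\psi_r(y)$ and $a_r(s)=(g_r(X_s^i))_{i\le N}$. Then $\|\tau\|_N^2=\frac1{NT}\int_0^T\sum_r|a_r(s)|^2ds$, and
$$\gamma(\tau)=\|\tau-p\|_N^2-\|p\|_N^2-2\nu(\tau),\qquad \nu(\tau):=\frac1{NT}\int_0^T\sum_r\langle a_r(s),e_r(s)\rangle\,ds.\tag{2}$$

If $\tau\in S_m$, each $a_r(s)$ lies in the range of $P_k(s)$. We may therefore replace $e_r$ by $P_ke_r$ in (2).

If $\tau\in S_m+S_{m'}$ with $m'=(k',l')$, assume by symmetry that $k\ge k'$. We may then replace $e_r$ by $P_ke_r$ for $r\le l$, and by $P_{k'}e_r$ for $l<r\le l'$.

The Cauchy–Schwarz inequality now gives the pathwise bounds
$$\nu(\tau)^2\le Q_m\|\tau\|_N^2\ \ \text{on }S_m,\qquad \nu(\tau)^2\le(Q_m+Q_{m'})\|\tau\|_N^2\ \ \text{on }S_m+S_{m'}.\tag{3}$$
In particular $\nu$ vanishes on the functions in $S_m$ of seminorm zero. So $\gamma$ has a minimizer on $S_m$, unique modulo such functions.

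**The law of $Z_m(s)$.** Fix $s$ and condition on $X_s^1,\dots,X_s^N$. Write $\mathbb E_s$ for the conditional expectation. The matrix $P=P_k(s)$ is now a fixed projection with $\operatorname{tr}P\le k$. The variables $X^i_{s+t}$ are independent, with densities $w_i=p_t(X_s^i,\cdot)$.

Put $L=L(l)$. The vectors $\varepsilon_i=(e_{r,i}(s))_{r\le l}$ are independent and centred, and
$$Z_m(s)=\sum_{i,j}P_{ij}\langle\varepsilon_i,\varepsilon_j\rangle,\qquad |\varepsilon_i|^2\le4L,\qquad\mathbb E_s|\varepsilon_i|^2\le L .\tag{4}$$
Thus $\mathbb E_sZ_m(s)=\sum_iP_{ii}\,\mathbb E_s|\varepsilon_i|^2\le kL$. Also $Z_m(s)\le\sum_i|\varepsilon_i|^2\le4NL$. Integrating over $s$ gives
$$\mathbb EQ_m\le D_m/N,\qquad Q_m\le4L(l).\tag{5}$$

**Proof of Theorem 2.** Let $\pi_m$ be an orthogonal projection of $p$ onto $S_m$ for $\|\cdot\|_N$, and let $h=\hat p_m-\pi_m$. By (2), the normal equations for $\hat p_m$ say that $\langle h,\tau\rangle_N=\nu(\tau)$ for all $\tau\in S_m$. Taking $\tau=h$ and using (3) gives $\|h\|_N^2\le Q_m$. Hence
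$$\|\hat p_m-p\|_N^2=\|\pi_m-p\|_N^2+\|\hat p_m-\pi_m\|_N^2\le\min_{\tau\in S_m}\|\tau-p\|_N^2+Q_m .\tag{6}$$
Take expectations and use (5). ∎

Since $\|p\|_N^2\le\rho$, (5) and (6) also give the crude bound
$$\|\hat p_m-p\|_N^2\le\rho+4N\qquad(m\in\mathcal U).\tag{7}$$
The estimator $0$ satisfies the same bound.

## 3. The third moment

**Lemma 3.** For every $m$ and $u>0$,
$$\mathbb E\big(NQ_m-(4+u)D_m\big)_+\le56\rho/u^2 .$$

**Proof.** Since $NQ_m$ is the time average of $Z_m(s)$, convexity reduces the claim to the same bound for $Z_m(s)$ under $\mathbb E_s$. Use the notation of (4), and put $D=kL$ and $h_{ij}=\langle\varepsilon_i,\varepsilon_j\rangle$. Then $|h_{ij}|\le4L$.

The kernel $K(y,z)=\sum_{r\le l}\psi_r(y)\psi_r(z)$ satisfies $\int K(y,z)^2dz=K(y,y)\le L$. Centring one variable at a time decreases the second moment. So for $i\ne j$,
$$\mathbb E_sh_{ij}^2\le\iint K(y,z)^2w_i(y)w_j(z)\,dy\,dz\le\iint K(y,z)^2\,\frac{w_i(y)^2+w_j(z)^2}2\,dy\,dz\le\rho L .\tag{8}$$

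Let $U=2\sum_{i<j}P_{ij}h_{ij}$ be the off-diagonal part of $Z_m(s)$. The diagonal part is at most $4D$, and $Z_m(s)\ge0$. Hence $0\le Z_m(s)\le U+4D$, and
$$\big(Z_m(s)-(4+u)D\big)_+\le(U-uD)_+\le\frac{U^2(U+4D)}{u^2D^2}.\tag{9}$$
The last inequality holds because its right side is always nonnegative, and is at least $U$ when $U>uD$.

A product of factors $h_{ij}$ with $i\neq j$ has mean zero as soon as some index occurs exactly once. In $U^2$, only a repeated pair survives. Since $\sum_{i,j}P_{ij}^2=\operatorname{tr}P\le k$, (8) gives
$$\mathbb E_sU^2=4\sum_{i<j}P_{ij}^2\,\mathbb E_sh_{ij}^2\le2\rho D .$$

In $U^3$, only a pair taken three times or a triangle survives:
$$\mathbb E_sU^3=8\sum_{i<j}P_{ij}^3\,\mathbb E_sh_{ij}^3+8\sum_{i,j,v\text{ distinct}}P_{ij}P_{jv}P_{vi}\,\mathbb E_s(h_{ij}h_{jv}h_{vi}).$$
Each expectation on the right is at most $4\rho L^2$ in absolute value. To see this, bound one factor by $4L$ and apply Cauchy–Schwarz and (8) to the other two.

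Since $|P_{ij}|\le1$, we have $\sum_{i<j}|P_{ij}|^3\le k/2$. Since $P^2=P$, Cauchy–Schwarz gives
$$|P_{ij}|\le\sum_v|P_{jv}P_{vi}|\le\sqrt{P_{ii}P_{jj}},\qquad\text{so}\qquad\sum_{i,j,v}|P_{ij}P_{jv}P_{vi}|\le\sum_{i,j}P_{ii}P_{jj}\le k^2 .$$
Therefore $\mathbb E_sU^3\le32\rho L^2(k/2+k^2)\le48\rho D^2$. The right side of (9) thus has mean at most $(48+8)\rho/u^2$. ∎

## 4. Selection from an arbitrary random collection

**Proposition 4.** Let $\lambda\ge64$, and let $\mathcal A$ be any data-dependent subset of $\mathcal U$. Let $\hat m$ minimize $\gamma(\hat p_m)+2\lambda D_m/N$ over $\mathcal A$. There is an absolute constant $C_0$ such that, for every $m\in\mathcal U$,
$$\mathbb E\|\hat p_{\hat m}-p\|_N^2\le3\,\mathbb E\|\hat p_m-p\|_N^2+\frac{5\lambda D_m}N+\frac{C_0\,\rho\,(1+\log N)^2}{\lambda^2N}+(\rho+4N)\,\mathbb P(m\notin\mathcal A).$$

**Proof.** We first bound the mean of
$$\Delta=\max_{m'\in\mathcal U}\Big(Q_{m'}-\frac{\lambda D_{m'}}{2N}\Big)_+ .$$
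Partition $\mathcal U$ according to the value of $(\lfloor\log_2k\rfloor,\lfloor\log_2L(l)\rfloor)$. There are at most $(1+\log_2N)^2$ classes. Let $m^+$ be the coordinatewise maximum of a class; it need not belong to $\mathcal U$. Every $m'$ in the class satisfies $Q_{m'}\le Q_{m^+}$ and $D_{m^+}\le4D_{m'}$.

Apply Lemma 3 with $u=\lambda/16$, for which $4+u\le\lambda/8$. This gives
$$\mathbb E\Delta\le\frac1N\sum_{m^+}\mathbb E\Big(NQ_{m^+}-\frac\lambda8D_{m^+}\Big)_+\le\frac{56\cdot16^2\,\rho\,(1+\log_2N)^2}{\lambda^2N}.\tag{10}$$

Now suppose $m\in\mathcal A$, and put $h=\hat p_{\hat m}-\hat p_m$. By (2) and the definition of $\hat m$,
$$\|\hat p_{\hat m}-p\|_N^2\le\|\hat p_m-p\|_N^2+2\nu(h)+\frac{2\lambda(D_m-D_{\hat m})}N .$$
By (3),
$$2\nu(h)\le\tfrac14\|h\|_N^2+4(Q_m+Q_{\hat m})\le\tfrac12\|\hat p_{\hat m}-p\|_N^2+\tfrac12\|\hat p_m-p\|_N^2+4(Q_m+Q_{\hat m}).$$
Combining the two inequalities yields
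$$\|\hat p_{\hat m}-p\|_N^2\le3\|\hat p_m-p\|_N^2+8Q_m+\frac{4\lambda D_m}N+8\Delta .$$
When $m\notin\mathcal A$, use (7) instead. Take expectations and apply (5), (10) and $8\le\lambda$. ∎

## 5. The cutoff, and the proof of Theorem 1

It remains to check that a fixed $m\in\mathcal M$ is rarely excluded from $\hat{\mathcal M}$. Write $\preceq$ for the positive semidefinite order, and let $\Omega_k=\{\hat\Psi_k\succeq\frac12\Psi_k\}$.

**Lemma 5.** If $B=L_\varphi(k)\|\Psi_k^{-1}\|<\infty$, then $\mathbb P(\Omega_k^c)\le ke^{-N/(8B)}$.

**Proof.** Let $v=\Psi_k^{-1/2}(\varphi_1,\dots,\varphi_k)^\top$ and $G_i=\frac1T\int_0^Tv(X_s^i)v(X_s^i)^\top ds$. These matrices are independent, with $\mathbb EG_i=\mathrm{Id}$ and $0\preceq G_i\preceq B\,\mathrm{Id}$.

Take $\alpha=1/(2B)$. Since $e^{-x}\le1-\frac34x$ on $[0,\frac12]$, we have $\mathbb Ee^{-\alpha G_i}\preceq e^{-3\alpha/4}\mathrm{Id}$. Removing one summand at a time, by Golden–Thompson and independence, gives
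$$\mathbb E\operatorname{tr}e^{-\alpha\sum_iG_i}\le ke^{-3N\alpha/4}.$$
On $\Omega_k^c$, the matrix $\sum_iG_i$ has an eigenvalue below $N/2$, so the trace exceeds $e^{-N\alpha/2}$. Markov's inequality gives $\mathbb P(\Omega_k^c)\le ke^{-N\alpha/4}$. ∎

**Proof of Theorem 1.** Fix $m=(k,l)\in\mathcal M$. On $\Omega_k$ we have $\|\hat\Psi_k^{-1}\|\le2\|\Psi_k^{-1}\|$, and hence $m\in\hat{\mathcal M}$. Moreover,
$$B\le c_\varphi^2k\,(\|\Psi_k^{-1}\|^2\vee1)\le\frac{N}{24\log(NT)} .$$
Lemma 5 therefore gives $\mathbb P(m\notin\hat{\mathcal M})\le N(NT)^{-3}$.

Let $\lambda=\kappa(1+\log N)$. If $\lambda\ge64$, Proposition 4 with $\mathcal A=\hat{\mathcal M}$ gives
$$\mathbb E\|\hat p_{\hat m}-p\|_N^2\le3\,\mathbb E\|\hat p_m-p\|_N^2+5\kappa\operatorname{pen}(m)+\frac{C_0\rho}{\kappa^2N}+\frac{\rho+4}{T^3N}.$$
If $\lambda<64$, then $N<e^{64/\kappa}$, and (7) bounds the whole risk by $e^{128/\kappa}(\rho+4)/N$.

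In both cases the remainder is at most $C(1+\rho_t)/N$, where $C$ depends only on $T$ and on a positive lower bound for $\kappa$. The first assertion follows from $\rho_t\le CR(t)$ in (1).

For the second assertion, note that $\mathcal M$ does not depend on $t$. Integrate the bound for a fixed $m$ over $t$, using $\rho_t\le Ct^{-1/2}$, and then minimize over $m$. ∎

## 6. Complements

Nothing in this section is needed for Theorems 1 and 2.

**No cutoff.** With $\mathcal A=\mathcal U$, the last term of Proposition 4 vanishes. In the empirical norm one can therefore drop the cutoff and compete with every model in $\mathcal U$. Section 5 and the assumption on $L_\varphi$ are then unnecessary.

**No logarithm in the penalty.** With $\lambda=64$, Proposition 4 gives a penalty proportional to $D_m/N$ at every $t>0$. The price is a remainder of order $\rho_t(1+\log N)^2/N$. This differs from the special-case result [6, Proposition 5.4], which is not reproved here. That result has remainder $O(1/N)$, but assumes $t\ge t_0>0$ and a summability condition on the models.

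**The weighted norm.** Let $q\ge1$ and $\eta=(1-\log2)/(2q+10)$. As in [6, Assumption 4.1], suppose that $L(l)\le cN^q$ and
$$L_\varphi(k)(\|\Psi_k^{-1}\|\vee1)\le\frac{\eta N}{2\log(NT)}.$$
Let $\tilde p_m=\hat p_m$ if $L_\varphi(k)(\|\hat\Psi_k^{-1}\|\vee1)\le\eta N/\log(NT)$, and $\tilde p_m=0$ otherwise. Then
$$\mathbb E\|\tilde p_m-p\|_f^2\le5\min_{\tau\in S_m}\|\tau-p\|_f^2+\frac{4D_m}N+\frac{C(1+\|p\|_f^2)}N ,$$
where $C$ depends only on $c$, $q$ and $T$. This implies [6, Theorem 4.3], whose constants are $9$ and $8$. The time-integrated version follows from $\|p\|_f^2\le\rho_t$ and (1).

*Proof.* Let $\tau$ attain the minimum. On $\Omega_k$ we have $\tilde p_m=\hat p_m$, and $\|\cdot\|_f^2\le2\|\cdot\|_N^2$ on $S_m$. Use Pythagoras' theorem together with $\|\hat p_m-\pi_m\|_N^2\le Q_m$ and $\|\pi_m-\tau\|_N\le\|p-\tau\|_N$. On $\Omega_k$ this gives
$$\|\tilde p_m-p\|_f^2\le\|\tau-p\|_f^2+2\|\hat p_m-\tau\|_N^2\le\|\tau-p\|_f^2+4Q_m+4\|\tau-p\|_N^2 .$$
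Taking expectations gives the first two terms.

For the complement, Lemma 5 gives $\mathbb P(\Omega_k^c)\le2(NT)^{-q-4}$, because $k\le2NT$ and $1/(4\eta)\ge q+5$. By Cauchy–Schwarz,
$$\|\hat p_m\|_N^2=\frac1{NT}\sum_i\int_0^T\hat p_m(X_s^i,X_{s+t}^i)\,ds\le\sqrt{L(l)}\,\|\hat p_m\|_N ,$$
so $\|\hat p_m\|_N^2\le L(l)$. Also $\|\Psi_k\|\le L_\varphi(k)$. Whenever $\tilde p_m\ne0$, we therefore have
$$\|\tilde p_m\|_f^2\le\|\Psi_k\|\,\|\hat\Psi_k^{-1}\|\,\|\hat p_m\|_N^2\le CN^{q+1}.$$
The event $\Omega_k^c$ thus contributes at most $C(1+\|p\|_f^2)/N$. ∎
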